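\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{$s$-points of higher order and the number of bound states in $3\rm d$ acoustical scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point $a$ is an $s$-point of a real potential $q\in C_0^\infty(\R^3)$ if the equation $u_{tt}-\Delta u+qu=0$ is not controllable by incoming spherical waves focused at $a$. Belishev and Vakulenko proved that first order $s$-points exist exactly when the number $N$ of bound states of $-\Delta+q$ is positive, and asked what happens for higher orders. We show that the answer depends on $N$ modulo $4$. There are $s$-points of all large orders for every potential with odd $N$, and for an open dense set of potentials with $N\equiv2\pmod 4$. If $4$ divides $N$, then any given order $m\geq2$ is absent for an open set of potentials, and all large orders are absent for another open set. The proof relates $s$-points to Faddeev's exceptional points at zero energy. We show that a potential with $N$ bound states and no exceptional points exists if and only if $4$ divides $N$.
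\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Dynamical system}
Let $q\in C_0^\infty(\R^3)$ be real. A {\it control} $f\in L_2([0,\infty)\times S^2)$ generates the {\it wave} $u=u^f$ by
\begin{align*}
&u_{tt}-\Delta u+qu=0\quad{\rm in}\ \R^3\times\R,\qquad u|_{|x|<-t}=0,\\
&\lim_{s\to\infty}s\,u((s+\tau)\omega,-s)=f(\tau,\omega).
\end{align*}
These waves are focused at the origin. The system is {\it controllable} if the states $u^f(\,\cdot\,,0)$ fill $L_2(\R^3)$. We write $H=-\Delta+q$ and denote by $N$ the number of negative eigenvalues ({\it bound states}) of $H$, counted with multiplicity.

\subsection{$s$-points}
M.I.~Belishev and A.F.~Vakulenko \cite{BV1,BV2} call $a\in\R^3$ an {\it $s$-point} if the system with its focus moved to $a$ is not controllable. They showed that this happens whenever there is a nonzero $u\in L_2(\R^3)$ such that
\begin{equation}\label{order}
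H^mu=0\qquad{\rm in}\ \R^3\setminus\{a\}.
\end{equation}
The least possible $m$ is the {\it order} of $a$, and $\Upsilon_q^m$ is the set of $s$-points of order $m$. Theorem 2 of \cite{BV2} states that
\begin{equation}\label{BV}
\Upsilon_q^1\neq\emptyset\quad\Longleftrightarrow\quad N>0.
\end{equation}
For $m\geq2$, the same paper relates $\Upsilon^m_q$ to the degeneration of jets and announces a counting formula for radial potentials. Whether (\ref{BV}) holds for $m\geq 2$ is listed as an open question in \cite{BV3}. We study which orders are forced by the presence of bound states.

\subsection{Results}
The dilation $q\mapsto c^2q(c\,\cdot)$ only rescales the $s$-points, so we take $q\in C_0^\infty(B)$, where $B$ is the open unit ball. As in \cite{BV2}, we adopt
\begin{convention}\label{c1}
Unless stated otherwise, the only solution of $H\varphi=0$ in $\R^3$ that tends to zero at infinity is $\varphi=0$.
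\end{convention}
Let $\Q_N$ be the set of such potentials with $N$ bound states, equipped with the uniform norm.

\begin{theorem}\label{T1}
{\rm(a)} If $N$ is odd, then for every $q\in\Q_N$ each ray from the origin contains $s$-points of all sufficiently large orders.

{\rm(b)} If $N\equiv2\pmod4$, then for $q$ in an open dense subset of $\Q_N$ one has $\Upsilon_q^m\neq\emptyset$ for all sufficiently large $m$.

{\rm(c)} If $N\equiv0\pmod4$, then for $q$ in a nonempty open subset of $\Q_N$ one has $\Upsilon_q^m=\emptyset$ for all sufficiently large $m$. Also, for each $m\geq2$ there is a nonempty open subset of $\Q_N$ on which $\Upsilon_q^m=\emptyset$.
\end{theorem}
Thus the equivalence (\ref{BV}) is true for $m=1$ and for no other order. On the other hand, $N$ bound states generically force all large orders if and only if $4\nmid N$. Part (a) also corrects the remark in \cite{BV3} that a single negative level produces first order $s$-points only.

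The theorem follows from two further results.
\begin{itemize}
\item The $s$-points of order $m\to\infty$ go to infinity. {\it After the inversion $a\mapsto2ma/|a|^2$ they accumulate only at Faddeev's exceptional points at zero energy, and a sign change of the Faddeev determinant produces $s$-points of all large orders} (Theorem \ref{T2}).
\item {\it The set $\Q_N$ contains a potential without exceptional points at zero energy if and only if $4\mid N$} (Theorem \ref{T3}).
\end{itemize}

Exceptional points arise in the study of Faddeev's growing solutions \cite{F}. Their connection with bound states, when the energy is allowed to vary, goes back to \cite{HN,LN}. In the plane, exceptional circles of radial potentials near the threshold were found in \cite{MPS}, and a parity test for exceptional points was given in \cite{LV}. Our sign argument for odd $N$ is of the same kind as that test. To our knowledge, the link with $s$-points, the obstruction modulo $4$ and its sharpness are new.

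\section{$s$-points and degeneration of jets}
\subsection{Jets and orders}
For an integer $l\geq0$, let $Z_l=Z_l(q)$ be the set of points $a$ for which $Hp=0$ has a nonzero solution in $\R^3$ with
$$p=O(|x|^l)\ \ {\rm at\ infinity},\qquad p=O(|x-a|^{l+1})\ \ {\rm at}\ a.$$
This is the jet degeneration of \cite{BV2}. The next lemma is the form of Theorem 3 of \cite{BV2} that we need. The proof there is written for $m=2$, so we give one for all $m$.

\begin{lemma}\label{Ljet}
$\Upsilon_q^m=Z_{2m-2}\setminus(Z_0\cup Z_2\cup\dots\cup Z_{2m-4})$.
\end{lemma}
{\bf Proof}\ \ Put $r=|x-a|$ and consider the following spaces of functions on $\R^3\setminus\{a\}$:
$${\cal X}_l=\{u\,|\ r^lu\in L_2\},\qquad{\cal X}^2_l=\{u\,|\ r^{l+|j|}\partial^ju\in L_2,\ |j|\leq2\}.$$
Expansion in spherical harmonics and the Mellin transform turn $-\Delta:{\cal X}^2_l\to{\cal X}_{l+2}$ into multiplication by $(n+\frac12)^2-(l+1+i\xi)^2$. The modulus of this factor is comparable with $1+n^2+\xi^2$, so the operator is an isomorphism (cf.\ \cite{K}). Multiplication by $q$ is compact. Hence $H:{\cal X}^2_l\to{\cal X}_{l+2}$ is Fredholm of index zero.

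Its cokernel consists of the solutions $p\in{\cal X}_{-l-2}$ of $Hp=0$ in $\R^3\setminus\{a\}$. Since $r^{-2}p$ is square integrable near $a$, a cutoff argument removes the singularity. The condition $p\in{\cal X}_{-l-2}$ then amounts to the two bounds defining $Z_l$. So the operator is an isomorphism for $a\notin Z_l$ and has a nonzero kernel for $a\in Z_l$.

Let $u\in L_2$ satisfy (\ref{order}) with $H^{m-1}u\neq0$. Elliptic estimates on dyadic shells give $r^{|j|}\partial^ju\in L_2$ for all $j$. Thus $H^{m-1}u$ lies in the kernel of $H$ on ${\cal X}^2_{2m-2}$, and $a\in Z_{2m-2}$.

Conversely, let $m$ be the least integer with $a\in Z_{2m-2}$. Take a nonzero element of that kernel and apply the inverses of $H$ for $l=2m-4,\dots,2,0$. The result is a nonzero $u\in L_2$ satisfying (\ref{order}). The two implications prove the lemma. $\square$
\smallskip

In the introduction of \cite{BV2} the order is not required to be minimal. With that definition $\Upsilon^m_q$ lies between the set in Lemma \ref{Ljet} and $Z_{2m-2}$, and all our results remain valid.

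\subsection{Green functions}
Operators act in $L_2(B)$ and are identified with their kernels. Put
$$G_0(x,y)=\frac1{4\pi|x-y|},\qquad T=q(I+G_0q)^{-1}.$$
Convention \ref{c1} says that the inverse exists. By the Birman--Schwinger principle, $I+G_0^{1/2}qG_0^{1/2}$ has exactly $N$ negative eigenvalues.

Let $K_{l,a}(\,\cdot\,,y)$ be the Taylor polynomial of degree $l$ of $G_0(\,\cdot\,,y)$ at $a$. For $\omega\in S^2$, let $\langle\,\cdot\,\rangle$ denote the mean over the circle $\{\zeta=\omega+i\theta\,|\ \theta\in S^2,\ \theta\perp\omega\}$. For $\eta=\kappa\omega$, $\kappa\geq0$, put
$$K_{\infty,\eta}(x,y)=\frac1{4\pi}\int_0^\kappa\big\langle e^{-s\zeta\cdot(x-y)}\big\rangle\,ds.$$
This kernel is real, and $K_{\infty,-\eta}=K_{\infty,\eta}^T$. The difference $G_0-K_{\infty,\eta}$ is Faddeev's Green function at zero energy for complex momenta with imaginary part $\eta$. The point $\eta$ is {\it exceptional} if $I+(G_0-K_{\infty,\eta})q$ is not invertible. We denote the set of exceptional points by $Z_\infty$.

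Let $\Y_n$ be the space of homogeneous harmonic polynomials of degree $n$, with the inner product $(P,Q)=P(\partial)Q(0)$. We identify $\Y_1$ with $\R^3$. To $T$, and to a kernel $K$ harmonic in both variables, we assign the matrices $t$ and $F$ on $\bigoplus\Y_n$ by
$$(P,tQ)=\frac1{4\pi}\int P\,TQ\,dx,\qquad(P,FQ)=4\pi P(\partial_x)Q(\partial_y)K(0,0).$$
Then $KT$ acts on harmonic functions as $Ft$. Blocks are denoted by $t_{nn'}$, $F_{nn'}$. Estimates of infinite matrices refer to the corresponding operators on the harmonic subspace of $L_2(B)$.

For $w\in\Y_n$ put $w^*=|x|^{-2n-1}w$, so that $w(-\partial)|x|^{-1}=(2n-1)!!\,w^*$. Differentiate the identity $|x|^{-1}=\langle(\zeta\cdot x)^{-1}\rangle$ at $x=\omega$. For a homogeneous polynomial $g$ of degree $j$ this gives
\begin{equation}\label{mean}
\langle gw\rangle=\frac{\big[(gw)(-\partial)|x|^{-1}\big](\omega)}{(n+j)!}=\frac{(2n-1)!!}{(n+j)!}\,\big[g(-\partial)w^*\big](\omega).
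\end{equation}

From now on the parameters are related by
\begin{equation}\label{par}
\nu=l+1,\qquad h=1/\nu,\qquad a=\nu\omega/\kappa,\qquad\eta=\kappa\omega,
\end{equation}
and $h=0$ corresponds to $l=\infty$. Put $\Lambda_n(h)=\prod_{i=1}^n(1+ih)$.

\begin{lemma}\label{Lmult}
The matrices of $K_{l,a}$, $|a|>1$, and of $K_{\infty,\eta}$ are given by
\begin{equation}\label{F}
(P,FQ)=(-1)^n\Lambda_n(-h)\Lambda_{n'}(h)\,\frac{\kappa^{n+n'+1}}{n+n'+1}\,\langle PQ\rangle,\quad P\in\Y_n,\ Q\in\Y_{n'}.
\end{equation}
This formula defines a trace class operator $K$, holomorphic in $(h,\kappa)$ for $|h\kappa|<1$ and jointly continuous in $(h,\kappa,\omega)$.
\end{lemma}
{\bf Proof}\ \ For $l=\infty$, differentiate under the integral sign. For $l<\infty$ and $n>l$ both sides vanish. Let $n\leq l$ and $s=n+n'+1$. The function $v=P(\partial)Q(-\partial)|x|^{-1}$ is homogeneous of degree $-s$, and $(P,FQ)$ is the value at $0$ of its Taylor polynomial of degree $l-n$ at $a$. Therefore
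$$(P,FQ)=v(a)\sum_{j=0}^{l-n}\binom{s+j-1}{j}=\frac{(\nu+n')(\nu+n'-1)\cdots(\nu-n)}{s!}\,v(a).$$
By (\ref{mean}), $v(a)=(-1)^n(s-1)!\,|a|^{-s}\langle PQ\rangle$, and (\ref{F}) follows. The corresponding kernel is
$$K(x,y)=\frac\kappa{4\pi}\sum_{n,n'}\frac{\Lambda_n(-h)\Lambda_{n'}(h)}{n!\,n'!\,(n+n'+1)}\big\langle(-\kappa\zeta\cdot x)^n(\kappa\zeta\cdot y)^{n'}\big\rangle.$$
Each term is a mean of rank one operators, and $|\zeta\cdot x|\leq1$ in $B$. So the series converges in the trace norm, locally uniformly for $|h\kappa|<1$. $\square$
\smallskip

Introduce the weighted Green functions
$$g_{l,a}=\Big(\frac{|y-a|}{|x-a|}\Big)^{\nu}(G_0-K_{l,a}),\qquad g_{\infty,\eta}=e^{\eta\cdot(x-y)}(G_0-K_{\infty,\eta}).$$
The next lemma does not use Convention \ref{c1}.

\begin{lemma}\label{Lgreen}
Let $0\leq l\leq\infty$ and $a\in\R^3$.

{\rm(i)} $|g_{l,a}(x,y)|\leq C_l|x-y|^{-1}$ on $\R^3\times\R^3$.

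{\rm(ii)} $\|g_{l,a}\|\leq(|a|+1)/\nu$ for $l<\infty$, and $\|g_{\infty,\eta}\|\leq1/|\eta|$.

{\rm(iii)} $a\in Z_l$ if and only if $I+g_{l,a}q$ is not invertible.
\end{lemma}
{\bf Proof}\ \ (i) Let $l<\infty$, $r=|x-a|$, $r'=|y-a|$. Then $4\pi K_{l,a}=\sum_{n\leq l}r^nr'^{-n-1}P_n$, where the Legendre polynomials satisfy $|P_n|\leq1$. For $r\leq r'/2$ estimate the remainder of the Legendre series. For $r\geq r'/2$ estimate $G_0$ and each of the $l+1$ terms separately.

For $l=\infty$, let $z=\omega\cdot(x-y)$ and $\rho=|x-y-z\omega|$. Then $4\pi g_{\infty,\eta}$ equals
$$\int_\kappa^\infty e^{(\kappa-s)z}J_0(s\rho)\,ds\ \ (z>0),\qquad\frac{e^{\kappa z}}{|x-y|}-\int_0^\kappa e^{(\kappa-s)z}J_0(s\rho)\,ds\ \ (z\leq0).$$
Both integrals are at most $1/|z|$ in modulus. They are also $O(1/\rho)$ by the second mean value theorem, since the Bessel function $J_0$ has a bounded primitive.

(ii) Expand in spherical harmonics about $a$, and put $\mu=n+\frac12$, $\sigma=\log(r/r')$. In $L_2(dr)$ the $n$-th partial wave of $g_{l,a}$ has the kernel $\sqrt{rr'}\,e^{-\nu\sigma}$ multiplied by
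$$\frac{e^{-\mu|\sigma|}}{2\mu}\quad(\mu>\nu),\qquad-\frac{\sinh\mu\sigma}{\mu}\,{\bf 1}_{\sigma>0}\quad(\mu<\nu).$$
Its modulus is at most $\sqrt{rr'}/(2\nu)$. The ball $B$ lies in a shell of width $2$ with $r\leq|a|+1$, which gives the first bound. The second follows because, under (\ref{par}), $g_{l,a}\to g_{\infty,\eta}$ as $l\to\infty$ by Lemma \ref{Lmult}.

(iii) For $l=\infty$ this is the definition. Let $p$ be as in the definition of $Z_l$, $l<\infty$. The function $p+(G_0-K_{l,a})qp$ is a harmonic polynomial of degree at most $l$. By (i) it is $O(r^\nu)$ at $a$, so it vanishes. Thus $f=r^{-\nu}p$ is a nonzero solution of $f+g_{l,a}qf=0$. Conversely, such an $f$ is bounded by (i), and $p=-(G_0-K_{l,a})qr^\nu f$ has the required properties. $\square$
\smallskip

By (i) and dominated convergence, $g_{l,a}$ is continuous in $a$ in the Hilbert--Schmidt norm. As $|a|\to\infty$, it tends in norm to $G_0$ if $l<\infty$ and to $0$ if $l=\infty$. Hence, under Convention \ref{c1}, each $Z_l$ is compact, and
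\begin{equation}\label{unif}
Z_l=\emptyset\quad\Longrightarrow\quad\sup_a\|(I+g_{l,a}q)^{-1}\|<\infty.
\end{equation}
In particular, the condition $Z_l=\emptyset$ is open in $q$.

\section{$s$-points and exceptional points}
\subsection{Theorem 2}
Put $D(h,\eta)=\det(I-KT)$. We have $D(h,0)=1$ and
$$I+(G_0-K)q=(I-KT)(I+G_0q).$$
So the zeros of $D(0,\,\cdot\,)$ are the exceptional points. Under (\ref{par}), a point $a$ with $|a|>1$ lies in $Z_l$ exactly when $D(h,\eta)=0$. The regularized determinant $\det_2$ is multiplicative up to a positive factor, and therefore
\begin{equation}\label{sign}
{\rm sign}\,D(0,\eta)=(-1)^N\,{\rm sign}\,{\det}_2(I+g_{\infty,\eta}q).
\end{equation}

\begin{theorem}\label{T2}
{\rm(i)} If $a_j\in\Upsilon_q^{m_j}$ and $m_j\to\infty$, then $|a_j|\to\infty$, and the distance from $2m_ja_j/|a_j|^2$ to $Z_\infty$ tends to zero. In particular, $Z_\infty\neq\emptyset$.

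{\rm(ii)} If $D(0,\kappa\omega)<0$ for some $\kappa>0$, then for all large $m$ the ray $\R_+\omega$ contains a point $a_m\in\Upsilon_q^m$. Moreover, $2m/|a_m|\to\kappa_0>0$, where $\kappa_0\omega\in Z_\infty$.

{\rm(iii)} If $\eta\in Z_\infty$, then an arbitrarily small perturbation of $q$ makes $D(0,\eta)$ negative.
\end{theorem}

\subsection{Proof of Theorem \ref{T2}}
(i) We have $a_j\in Z_{2m_j-2}$, so Lemma \ref{Lgreen} gives $2m_j-1\leq(|a_j|+1)\|q\|_\infty$. The parameters $\eta_j$ defined by (\ref{par}) are therefore bounded. It remains to pass to the limit in $D(h_j,\eta_j)=0$.
\smallskip

(ii) For small $h>0$ the function $D(h,\kappa\omega)$ has a least positive zero $\kappa(h)$, which stays in a compact subset of $(0,\infty)$. This function is analytic in $(h,\kappa)$ and does not vanish identically at $h=0$. By the Weierstrass preparation theorem and the Puiseux theorem, for small $h>0$ the zero $\kappa(h)$ is a convergent series in a fractional power of $h$, with constant term $\kappa_0>0$. Hence $1/(h\kappa(h))$ increases strictly to infinity as $h\downarrow0$.

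For $h=1/(l+1)$, the point $\omega/(h\kappa(h))$ is the farthest point of $Z_l$ on the ray. Each $Z_j$ is bounded, so for large $l$ this point lies in no $Z_j$ with $j<l$. Now apply Lemma \ref{Ljet}.
\smallskip

(iii) Put $G=G_0-K_{\infty,\eta}$. Let $\psi_1,\dots,\psi_d$ and $\psi'_1,\dots,\psi'_d$ be real bases of the kernels of $I+Gq$ and $I+G^Tq$. The functions $q\psi_j'$ span the cokernel of $I+Gq$, and $\int q\psi_j'\,Gw\psi_i=-\int w\psi_i\psi_j'$. Therefore
$${\det}_2\big(I+G(q+sw)\big)=c\,s^d\det\Big(\int w\psi_i\psi_j'\Big)+O(s^{d+1}),$$
where $c\neq0$ does not depend on $w\in C_0^\infty(B)$.

The functions $\psi_i$, $\psi'_j$ solve $H\psi=0$ in $B$. By unique continuation, $\det\psi_i(x_n)$ and $\det\psi_j'(x_n)$ are nonzero on open dense subsets of $B^d$. Choose $x_1,\dots,x_d$ so that both are nonzero, and let $w$ approximate $\sum c_n\delta_{x_n}$. The determinant on the right is then close to $c_1\cdots c_d\det\psi_i(x_n)\det\psi_j'(x_n)$, which can have either sign. It remains to use (\ref{sign}). $\square$

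\section{$s$-points and discrete spectrum}
\subsection{Theorem 3}
\begin{theorem}\label{T3}
There is a $q\in\Q_N$ with $Z_\infty=\emptyset$ if and only if $4\mid N$. If $4\mid N$, then for each finite $l\geq2$ there is also a $q\in\Q_N$ with $Z_l=\emptyset$.
\end{theorem}
We first deduce the main result.
\smallskip

\noindent{\bf Proof of Theorem \ref{T1}}\ \ For $|\eta|>\|q\|_\infty$ we have $\|g_{\infty,\eta}q\|<1$, so $D(0,\eta)$ has the sign $(-1)^N$ by (\ref{sign}). Thus (a) follows from Theorem \ref{T2}(ii).

The set of $q\in\Q_N$ for which $D(0,\,\cdot\,)$ takes a negative value is open. If $4\nmid N$, it is dense by Theorems \ref{T3} and \ref{T2}(iii). This gives (b).

Part (c) follows from Theorem \ref{T3} and (\ref{unif}), combined with Theorem \ref{T2}(i) for $l=\infty$ and with Lemma \ref{Ljet} for $l=2m-2$. $\square$

\subsection{Necessity}
Assume that $Z_\infty=\emptyset$. Write $q=Uv^2$ with $v=|q|^{1/2}$ and $U(x)=\pm1$. In the real space $L_2(B)$ consider the invertible operators
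$$U+v(G_0-K_{\infty,\kappa\omega})v,\qquad\omega\in S^2.$$
Let $\kappa$ grow from $0$ to a value larger than $\|q\|_\infty$. Then multiply the second summand by a factor decreasing from $1$ to $0$; by Lemma \ref{Lgreen}(ii) the operators stay invertible. We obtain a homotopy from $U+A$, where $A=vG_0v\geq0$, to $U$. It consists of invertible families $M(\omega)$ satisfying
$$M(-\omega)=M(\omega)^T.$$

The differences $M(\omega)-U$ form a compact set of compact operators. Take finite rank orthogonal projections that commute with $U$ and tend strongly to $I$. For a sufficiently large projection, the compressions of all $M(\omega)$ to its range $\R^d$ are invertible. Let $U_d$, $A_d$ be the compressions of $U$, $A$.

The orthogonal factor $O(\omega)$ in the polar decomposition of the compressed $M(\omega)$ satisfies $O(-\omega)=O(\omega)^{-1}$. Hence the identification
$$(\omega,\xi)\sim(-\omega,O(\omega)\xi)$$
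turns $S^2\times\R^d$ into a vector bundle over $\R P^2$. Its isomorphism class does not change along the homotopy.

Write $n_\pm$ for the numbers of positive and negative eigenvalues. A constant symmetric matrix gives the sum of a trivial bundle and $n_-$ copies of the tautological line bundle. The total Stiefel--Whitney class of this sum is $(1+\alpha)^{n_-}$ in $H^*(\R P^2;{\mathbb Z}_2)={\mathbb Z}_2[\alpha]/(\alpha^3)$. The element $1+\alpha$ has multiplicative order $4$. Consequently,
\begin{equation}\label{mod4}
n_-(U_d)\equiv n_-(U_d+A_d)\pmod4.
\end{equation}

Now compute $n_+$ of the matrix $\begin{pmatrix}U_d&A_d^{1/2}\\A_d^{1/2}&-I\end{pmatrix}$ through each of its two Schur complements. This gives
$$n_+(U_d+A_d)=n_+(U_d)+n_-\big(I+A_d^{1/2}U_dA_d^{1/2}\big).$$
The operator in the last term, extended by the identity, converges in norm to $I+A^{1/2}UA^{1/2}$. The latter is invertible and has $N$ negative eigenvalues, because $A^{1/2}UA^{1/2}$ and $G_0^{1/2}qG_0^{1/2}$ have the same nonzero spectrum. So for large $d$ the two sides of (\ref{mod4}) differ by $N$, and $4\mid N$. $\square$

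\subsection{Sufficiency: reduction to $N=4$}
Fix $2\leq l\leq\infty$. For $N=0$ take $q=0$. Suppose that $q_1\in\Q_4$ has $Z_l=\emptyset$, and let $q$ be the sum of $j$ translates of $q_1$.

Consider $I+g_{l,a}q$ on the union of the $j$ translated balls. Its diagonal blocks are uniformly invertible by (\ref{unif}). By Lemma \ref{Lgreen}(i), the other blocks tend to zero uniformly in $a$ as the balls move apart. The same holds for $I+G_0q$. So for distant translates $q$ satisfies Convention \ref{c1}, has $4j$ bound states, and has $Z_l=\emptyset$. A dilation brings its support into $B$.

It remains to construct $q_1$.

\section{Potentials with four bound states}
The plan is as follows. We start with a radial potential that has one bound state and a triple zero eigenvalue. When the triple eigenvalue becomes slightly negative, degeneration occurs on a single sphere, near which the problem reduces to a scalar $2\times2$ matrix. We then add a nonradial perturbation that gives this matrix a nowhere vanishing skew part.

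\subsection{Radially symmetric potential}
Choose $v_*\in C_0^\infty(-\infty,0)$ so that $-9/4$ is the only negative eigenvalue of $-d^2/ds^2+v_*$ on the line. A narrow well of suitable depth has this property. Put
$$q_*(x)=|x|^{-2}v_*(\log|x|),\qquad\mu_n=n+\tfrac12.$$
Let $u_n$ solve $u''=(v_*+\mu_n^2)u$, with $u_n=e^{\mu_ns}$ near $-\infty$. By Sturm's theorem, $u_n>0$ for $n\geq1$, and $u_0$ has exactly one zero. At $+\infty$ the function $u_1$ decays as $e^{-3s/2}$, while each of the others grows as $e^{\mu_ns}$. The regular partial waves of $(-\Delta+q_*)p=0$ are
$$p_P=r^{-1/2}u_n(\log r)P(x/r),\qquad r=|x|,\quad P\in\Y_n.$$
Thus $I+G_0^{1/2}q_*G_0^{1/2}$ has one negative eigenvalue and a three-dimensional kernel, and $q_*$ violates Convention \ref{c1}.

To work near $q_*$, let $\Pi(x,y)=x\cdot y/(4\pi)$. Its matrix is the projection $E$ onto $\Y_1$. Put
$$\widetilde G=G_0+\Pi,\qquad\widetilde T=q(I+\widetilde Gq)^{-1}.$$
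The function $(I+G_0q_*)p_P$ is a multiple of $P$ that vanishes only for $n=1$. In that case $p_P$ is a nonzero dipole field outside $B$, so $\Pi q_*p_P$ is a nonzero multiple of $P$. Hence $I+\widetilde Gq_*$ is invertible, and $\widetilde T$ is defined and continuous for $q$ near $q_*$. At $q=q_*$ its matrix $\widetilde t$ is scalar on each $\Y_n$, and $\widetilde t_{11}=I$.

We have
$$I+(G_0-K)q=\big(I-(\Pi+K)\widetilde T\big)(I+\widetilde Gq).$$
For small $\kappa$ this operator is invertible exactly when the $3\times3$ matrix $M=I-[\,\widetilde t(I-F\widetilde t)^{-1}]_{11}$ is invertible. If $\widetilde t_{01}=0$, then (\ref{F}) gives, uniformly for $q$ near $q_*$,
\begin{equation}\label{M}
M=I-\widetilde t_{11}-\frac{\kappa^3}{\tau}\,\widetilde t_{11}(I-3\omega\omega^T)\widetilde t_{11}+O(\kappa^4),\qquad\tau:=\frac6{1-h^2}.
\end{equation}

\begin{lemma}\label{Lrad}
$Z_l(q_*)=\emptyset$ for $1\leq l<\infty$, and $Z_\infty(q_*)=\{0\}$.
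\end{lemma}
The choice of $q_*$ is suggested by the count of zeros of Wronskians announced in \cite{BV2}. We prove directly what is needed.
\smallskip

\noindent{\bf Proof}

\noindent{\it Step 1: the Wronskians $W_j=W(u_j,\dots,u_l)$ have no zeros.}\ \ Apply the Darboux--Crum transformation \cite{C} with the positive solution $u=u_l$:
$$\widehat u_n=\frac{u_nu'-u_n'u}{u}=\frac{\mu_l^2-\mu_n^2}{u}\int_{-\infty}^suu_n,\qquad n<l.$$
These functions solve the equations with the potential $v_*-2(\log u)''$, and $W_j=\pm u\,W(\widehat u_j,\dots,\widehat u_{l-1})$. The transformation preserves positivity. Iterating it, we get $W_j\neq0$ for $j\geq1$.

It also preserves the property of changing sign at most once, from plus to minus. The logarithmic derivative of a positive solution on the line with a bounded potential is bounded, by the Riccati equation. So the potential stays bounded, and the bounds $u_0,u_0'=O(e^{s/2})$ and $u_1,u_1'=O(e^{-3s/2})$ at $+\infty$ persist. After $u_l,\dots,u_2$ are removed, the remaining two functions satisfy $W(u_0,u_1)=2\int_{-\infty}^su_0u_1$. This expression first increases and then decreases to the limit $0$. Hence it is positive, and $W_0\neq0$.
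\smallskip

\noindent{\it Step 2: finite $l$.}\ \ A solution of growth $O(|x|^l)$ is a sum of $p_P$ with $\deg P\leq l$. It is clear that $0\notin Z_l$. For $a\neq0$, take polar angles $\vartheta,\phi$ about the axis through $a$ and separate the factors $e^{\pm ij\phi}$, $0\leq j\leq l$. On the axis, the coefficient of $\vartheta^je^{\pm ij\phi}$ in $r^{1/2}p$ is a linear combination of $u_j,\dots,u_l$, and it determines this component of $p$. Its derivatives of orders $0,\dots,l-j$ at $s=\log|a|$ depend only on the $l$-jet of $p$ at $a$. If the jet vanishes, then $W_j\neq0$ forces the combination to vanish. So $a\notin Z_l$.
\smallskip

\noindent{\it Step 3: $l=\infty$.}\ \ Let $D_j(h,\kappa)$ be the determinant of $I-(E+F)\widetilde t$ on the harmonics with the factor $e^{ij\phi}$. It is real, and $D_{-j}=D_j$. For finite $l$ and $|a|>1$, this matrix sends each $P$ of degree at most $l$ to the Taylor polynomial at $a$ of the solution $(I+\widetilde Gq_*)^{-1}P$. Taking the derivatives on the axis as in Step 2, we get
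$$D_j={\rm const}\cdot W_j\big/W(e^{\mu_js},\dots,e^{\mu_ls}),\qquad s=\log(\nu/\kappa),$$
with a nonzero constant.

By the iterated transformation, $W_j/W_{j+1}$ solves the equation with the potential $v_*-2(\log|W_{j+1}|)''$. Since $v_*=0$ for $s>0$, the function $\chi=\kappa^{-\mu_j}D_j/D_{j+1}$ satisfies
$$(\kappa\partial_\kappa)^2\chi=\big(\mu_j^2-2(\kappa\partial_\kappa)^2\log|D_{j+1}|\big)\chi.$$
By Lemma \ref{Lmult}, this equation persists at $h=0$ wherever $D_{j+1}(0,\kappa)\neq0$.

Fix an interval $(0,\kappa_1)$. On it $D_j(0,\,\cdot\,)\to1$ uniformly as $j\to\infty$. Suppose that $D_{j+1}(0,\,\cdot\,)$ has no zeros there. The function $D_j(0,\,\cdot\,)$ is a limit of functions without zeros, so it does not change sign. Any zero of it would be a double zero of $\chi$, and then $\chi\equiv0$. This is impossible, because (\ref{M}) is invertible for small $\kappa>0$. Downward induction on $j$ completes the proof. $\square$

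\subsection{Prescribing the matrix $t$}
We use the following open mapping theorem (\cite{AS}, Theorem 20.3). {\it Let $\Theta$ be a smooth map of finite-dimensional spaces, and let $d\Theta(0)$ have corank $c$. Suppose that for each nonzero covector $\lambda$ annihilating the range of $d\Theta(0)$, the form $\lambda\,d^2\Theta(0)$ has negative index at least $c$ on the kernel of $d\Theta(0)$. Then $\Theta$ is open at $0$.}

\begin{lemma}\label{Lopen}
For each $d$, the map $q\mapsto(\widetilde t_{nn'})_{n,n'\leq d}$ from $C_0^\infty(B)$ to the symmetric matrices is open at $q_*$.
\end{lemma}
{\bf Proof}\ \ Let $B'$ be a small ball about the origin, away from the support of $q_*$, and let $w\in C_0^\infty(B')$. With $\Phi=(I+\widetilde Gq_*)^{-1}$ and ${\cal G}=\Phi\widetilde G$, the resolvent identity gives
$$\widetilde T(q_*+w)=\widetilde T(q_*)+\Phi^Tw(I+{\cal G}w)^{-1}\Phi.$$
In $B'$ the function $\Phi P$ is a nonzero multiple of $P\in\Y_n$, and ${\cal G}-G_0$ is smooth on $B'\times B'$. So a nonzero covector corresponds to a nonzero symmetric polynomial $\lambda(x,y)$, harmonic in each variable. Its value on the increment of the matrix is
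$$\int\lambda(x,x)w(x)\,dx-\iint\lambda(x,y){\cal G}(x,y)w(x)w(y)\,dx\,dy+O(\|w\|_\infty^3).$$

Let the linear term vanish for all $w$. Then $\lambda(y+z,y)=\lambda_j(y,z)+O(|z|^{j+1})$, where $\lambda_j\not\equiv0$ is homogeneous of degree $j\geq1$ and harmonic in $z$. By symmetry, $j$ is even. The kernel $\lambda{\cal G}$ defines a pseudodifferential operator with principal symbol
$$\lambda_j(y,i\partial_\xi)|\xi|^{-2}=(-2i)^jj!\,\lambda_j(y,\xi)\,|\xi|^{-2j-2}.$$
A nonzero spherical harmonic of positive degree takes both signs, and so does this symbol.

Test the quadratic term on $w=\chi(x)\cos(s\,\xi\cdot x)$ with large $s$. Here $\chi$ ranges over any finite-dimensional space of functions supported where the symbol at $\xi$ has a fixed sign. We see that both indices of the form are infinite. They remain infinite on the kernel of the differential, which has finite codimension.

The set of unit annihilating covectors is compact. Hence the hypothesis of the open mapping theorem already holds on a finite-dimensional subspace of $C_0^\infty(B')$, chosen so that the differential has the same range on it. $\square$
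\smallskip

For small $k>0$, let $t^0$ be the diagonal matrix that equals $\tau k^{-3}$ on $\Y_1$ and coincides with $\widetilde t(q_*)$ on the other $\Y_n$.

\begin{lemma}\label{Lreal}
Let $\Sigma(k)$ be symmetric matrices on $\Y_1\oplus\dots\oplus\Y_d$ that tend to zero as $k\to0$. Then for small $k$ there are $q_k\in\Q_4$ such that $q_k\to q_*$, $\|T\|=O(k^{-3})$, and $t=t^0+\Sigma$ in the blocks $n,n'\leq d$. Moreover, $\widetilde t_{01}=0$ and $I-\widetilde t_{11}=\tau^{-1}k^3I+O(k^6)$.
\end{lemma}
{\bf Proof}\ \ For the prescribed finite matrix $t$, the matrix
$$t(I+Et)^{-1}=t-tE(I+t_{11})^{-1}Et$$
is symmetric and tends to the corresponding part of $\widetilde t(q_*)$. By Lemma \ref{Lopen} it is the corresponding part of $\widetilde t(q_k)$ for some $q_k\to q_*$. Then $\widetilde t_{01}=0$ and $I-\widetilde t_{11}=(I+t_{11})^{-1}$. The last matrix is $M$ at $\kappa=0$, so $q_k$ satisfies Convention \ref{c1}. The formula $T=\widetilde T(I-\Pi\widetilde T)^{-1}$ gives the required blocks of $t$ and the bound on $T$.

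The operator $C=I+G_0^{1/2}q_kG_0^{1/2}$ has three small eigenvalues $\lambda_1,\lambda_2,\lambda_3$. The rest of its spectrum stays away from zero and contains one negative eigenvalue. We have
$$T=q_k-q_kG_0^{1/2}C^{-1}G_0^{1/2}q_k=-\sum_{i=1}^3\lambda_i^{-1}f_i\otimes f_i+O(1)$$
with some real $f_i$. Since $t_{11}\to+\infty$ on the whole three-dimensional space $\Y_1$, all three $\lambda_i$ are negative. So $N=4$. $\square$

\subsection{Tensor fields on the sphere}
In this subsection functions are restricted to $S^2$ and $d$ is the differential on $S^2$. The derivatives $\partial_i$ are taken in $\R^3$, and repeated indices are summed.

Put $b_n=(n+2)!/(2n-1)!!$. For $g\in\Y_j$ and $w\in\Y_n$ define a function on $S^2$ by
\begin{equation}\label{R}
\cR(g,w)=\frac{b_jb_n}{j+n+1}\langle gw\rangle-2(j+1)(n+1)\,gw.
\end{equation}
This is symmetric in $g,w$. By (\ref{mean}),
\begin{equation}\label{R12}
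\begin{aligned}
\cR(x_i,w)&=-6\,\partial_iw^*-4(n+1)x_iw,\\
\cR(x_ix_j,w)&=\frac8{n+3}\,\partial_i\partial_jw^*-6(n+1)x_ix_jw.
\end{aligned}
\end{equation}
Here and below $x_ix_j$ is always contracted with a trace-free matrix, and so is treated as an element of $\Y_2$.

For finite sums $A=\sum f\otimes g$ and $A'=\sum f'\otimes g'$ of products of harmonics of positive degrees, put
$$\cL A=\sum df\otimes dg,\qquad\beta(A,A')=\sum\int_{S^2}\cR(g,f')\,df\wedge dg'.$$
Note that $\beta(A'^T,A^T)=-\beta(A,A')$, where $T$ exchanges the factors. Also, $\beta$ changes sign when both arguments are reflected in a plane.

Let $Y\in\Y_J$ and $V=x\times\nabla Y$. On the sphere, $\frac12(x_iV_j+x_jV_i)=S^+_{ij}+S^-_{ij}$ with $S^\pm_{ij}\in\Y_{J\pm1}$, where
\begin{equation}\label{S}
S^-_{ij}=\frac{\partial_iV_j+\partial_jV_i}{2(2J+1)},\qquad x_iS^-_{ij}=\frac{J-1}{2(2J+1)}\,V_j.
\end{equation}
Put $U_Y=\cL(V_j\otimes x_j)$. From $x\cdot V=0$ and $x_i\,dx_i=0$ we get $\cL(x_iV_j\otimes x_ix_j)=U_Y$. Differentiating the second identity in (\ref{S}) gives $\cL(S^-_{ij}\otimes x_ix_j)=((J-2)U_Y-U_Y^T)/(2J+1)$. Therefore
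\begin{equation}\label{Splus}
\cL(S^+_{ij}\otimes x_ix_j)=\frac{(J+3)U_Y+U_Y^T}{2J+1}.
\end{equation}

\begin{lemma}\label{Lbeta}
Let $J\geq3$, $\lambda=\int_{S^2}|V|^2$, and
$$A_1=\tfrac12\partial_i\partial_jY\otimes x_ix_j-(J-2)\,\partial_iY\otimes x_i,\qquad A_2=V_j\otimes x_j-x_iV_j\otimes x_ix_j.$$
Then $\cL A_1=\cL A_2=0$, $\beta(A_2,A_1)=0$, and
$$\beta(A_1,A_2)=\frac{15(J-1)(J-2)}{2J+1}\,\lambda.$$
\end{lemma}
{\bf Proof}\ \ Euler's identity gives $\cL A_1=0$, and $\cL A_2=0$ was shown above. Let $w\in\Y_n$, and let $\nabla_Sw$ be its tangential gradient. By (\ref{R12}),
$$\cR(x_j,w)\,dV_j-\cR(x_ix_j,w)\,d(x_iV_j)=2\,\nabla_Sw\cdot dV-\frac8{n+3}\,d(V\cdot\nabla_Sw).$$
Take the wedge product with $dg$, sum over the terms $w\otimes g$ of $A_1$, and integrate. The first summand disappears because $\cL A_1=0$, and the second by the Stokes theorem. So $\beta(A_2,A_1)=0$.

Similarly, $\beta(A_1,A_2)$ is the sum of $\int\alpha(w)\wedge dg$ over the terms $w\otimes g$ of $A_2$, where
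\begin{align*}
\alpha(w)={}&\frac4{n+3}\,\partial_i\partial_jw^*\,d\partial_i\partial_jY+6(J-2)\,\partial_iw^*\,d\partial_iY\\
&+(n+1)(J-1)(J-2)\,w\,dY.
\end{align*}
The degrees $(n,\deg g)$ are $(J,1)$ and $(J\pm1,2)$. Recall that $du\wedge dv$ is the area form multiplied by $\{u,v\}=x\cdot(\nabla u\times\nabla v)$, which is a polynomial of degree $\deg u+\deg v-1$. In particular, $\{Y,x_j\}=V_j$.

Let $I_n$ be the sum of $\int w\,dY\wedge dg$ over the terms with $\deg w=n$. By (\ref{S}),
$$I_J=\lambda,\qquad I_{J-1}=-\frac{J-1}{2J+1}\lambda,\qquad I_{J+1}=-\frac{J+2}{2J+1}\lambda.$$
So the third summand of $\alpha$ contributes $-3(J-1)(J-2)\lambda/(2J+1)$.

The functions $\partial_i\partial_jw^*$ and $\partial_iw^*$ are spherical harmonics of degrees $n+2$ and $n+1$. They are orthogonal to polynomials of lower degree. Hence the first summand contributes nothing, and the second contributes only for $n=J-1$, $g\in\Y_2$. In that case $\partial_iw^*=\partial_iw-(2J-1)x_iw$ and $x_i\,d\partial_iY=(J-1)\,dY$. We also have $\Delta\{w,Y\}=2\{\partial_iw,\partial_iY\}$, and $\{w,Y\}$ has degree $2J-2$. Therefore
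$$\int\partial_iw\,d\partial_iY\wedge dg=\frac12\int_{S^2}g\,\Delta\{w,Y\}=\big((J-1)(2J-1)-3\big)\int w\,dY\wedge dg.$$
Thus the second summand contributes $-18(J-2)I_{J-1}$. Adding the two contributions gives the result. $\square$

\subsection{Completing the proof of Theorem \ref{T3}}
Fix $2\leq l\leq\infty$, so that $0\leq h\leq1/3$. The main task is to remove the zeros of $D$ with $\kappa=k\varkappa$, $\frac12\leq\varkappa\leq\frac32$. For a matrix $t$ put $\widehat t_{nn'}=k^{n+n'+1}t_{nn'}$. By the homogeneity of (\ref{F}),
$$D(h,k\varkappa\omega)=\det(I-F\widehat t\,),$$
where $F$ is now evaluated at $\varkappa\omega$. Note that $\widehat t^{\,0}=\tau E+O(k)$.
\smallskip

\noindent{\it Step 1: reduction to the tangent plane.}\ \ Let $\widehat t=\widehat t^{\,0}+X$ with small $X$. Let $E_\omega$ be the projection onto $\omega^\perp\subset\Y_1$, and put
$$R=\big(I-F(\widehat t^{\,0}-\tau E_\omega)\big)^{-1}F.$$
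At $k=0$ the determinant of the inverted matrix is $1+2\varkappa^3$. So $R$ is well defined and analytic in $(k,\varkappa)$ for small $k$. It is equivariant under $O(3)$ as a function of $\omega$. The matrix $I-F\widehat t$ is invertible exactly when $I-RX-\tau RE_\omega$ is invertible. This in turn holds exactly when the bilinear form
\begin{equation}\label{form}
\tau^{-1}u\cdot v-\big(u,(I-RX)^{-1}Rv\big),\qquad u,v\in\omega^\perp,
\end{equation}
is nondegenerate.

For $X=0$, symmetry shows that (\ref{form}) equals $\varphi_k(\varkappa)\,u\cdot v$, where $\varphi_0=\tau^{-1}(1-\varkappa^3)$. For small $k$ the function $\varphi_k$ has a single zero $\varkappa_k$ in $[\frac12,\frac32]$. This zero is simple and tends to $1$. Until Step 4 we set $\varkappa=\varkappa_k$.

The representation $\omega^\perp$ of the stabilizer $O(2)$ occurs once in each $\Y_n$, $n\geq1$. Hence there are constants $c_n$, $c_n^*$, continuous in $k$, such that
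$$(P,Rv)=c_n\,dP(v),\qquad(v,RP)=c_n^*\,dP(v),\qquad P\in\Y_n,\ v\in\omega^\perp.$$
At $k=0$ we have $R=F+\frac\tau3F(E-E_\omega)F$. For $P\in\Y_n$, $Q\in\Y_{n'}$ this reads
$$(P,RQ)=(-1)^n\Lambda_n(-h)\Lambda_{n'}(h)\left[\frac{\langle PQ\rangle}{n+n'+1}-\frac{2\langle P\rangle\langle Q\rangle}{(n+2)(n'+2)}\right].$$
Using (\ref{mean}) and (\ref{R}), we find at $k=0$
\begin{equation}\label{c}
\begin{gathered}
c_n=(-1)^{n+1}\frac{(1+h)\Lambda_n(-h)}{b_n},\qquad c_n^*=\frac{(1-h)\Lambda_n(h)}{b_n},\\
(P,RQ)=-\frac{c_nc^*_{n'}}{1-h^2}\,\cR(P,Q).
\end{gathered}
\end{equation}

For a finite matrix $X=\sum f\otimes g$ with factors of positive degrees, put
$$A(X)=\sum c^*_{\deg f}\,c_{\deg g}\,f\otimes g.$$
The linear term $(u,RXRv)$ in (\ref{form}) is the tensor field $\cL A(X)$. Denote the quadratic term $(u,RXRXRv)$ by ${\cal B}_k(X)$. By (\ref{c}), the integral of the skew part of ${\cal B}_0(X)$ is a nonzero multiple of $\beta(A(X),A(X))$.

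We shall find symmetric matrices $X_1(k)$, $X_2(k)$, bounded as $k\to0$ and acting in a fixed space $\Y_1\oplus\dots\oplus\Y_{d_0}$, such that
\begin{equation}\label{goal}
\cL A(X_1)=0,\qquad{\cal B}_k(X_1)+\cL A(X_2)=\sigma_kI+\gamma_k\Omega,\qquad\gamma_k\to\gamma_0\neq0.
\end{equation}
Here $I$ is the metric of the sphere, $\Omega$ is its area form, $\sigma_k$ is a function, and $\gamma_k$ is a constant.
\smallskip

\noindent{\it Step 2: choice of $X_1$.}\ \ Take a zonal $Y\neq0$ in Lemma \ref{Lbeta}. A reflection in a plane through its axis fixes $A_1$ and changes the sign of $A_2$. So $\beta(A_1,A_1)=0$, and $\beta$ vanishes when both arguments are among $A_2,A_2^T$.

Let $l<\infty$. The range of $R$ consists of polynomials of degree at most $l$, so $c_n=0$ for $n>l$ and all $k$. By (\ref{c}), the numbers $c_1,c_2$ and each $c_n^*$ are nonzero for small $k$. Choose an even $J>l+2$ and put
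$$X_1=\sum(c^*_{\deg f}\,c_{\deg g})^{-1}(f\otimes g+g\otimes f),$$
where the sum is over the terms $f\otimes g$ of $A=A_1+A_2$. Since $\deg f>l$, we have $A(X_1)=A$. Also $\beta(A,A)=\beta(A_1,A_2)\neq0$.

Let $l=\infty$. Then $R(-\omega)=R(\omega)^T$, so $c_n^*=(-1)^{n+1}c_n$ for all $k$. For bounded degrees and small $k$, symmetric matrices $X$ therefore correspond exactly to the tensors $A$ fixed by the involution
$$\iota(f\otimes g)=(-1)^{\deg f+\deg g}\,g\otimes f.$$
Take $J=3$. Then $A_1=x_i\otimes\partial_iY-\partial_iY\otimes x_i=-A_1^T$. The tensor $A=A_1+A_2+A_2^T$ is fixed by $\iota$, and we define $X_1$ by $A(X_1)=A$. The transposition rule for $\beta$ gives $\beta(A,A)=2\beta(A_1,A_2)\neq0$.

In both cases $\cL A(X_1)=0$, and the integral of the skew part of ${\cal B}_k(X_1)$ has a nonzero limit.
\smallskip

\noindent{\it Step 3: choice of $X_2$.}\ \ The matrix $X_1$ has angular momentum $J$, and ${\cal B}_k$ is quadratic and equivariant. So ${\cal B}_k(X_1)$ contains only angular momenta $j\leq2J$. By the standard expansion in tensor spherical harmonics, it is a sum of a field $\sigma I$, a field $\gamma_k\Omega$, and fields of the form
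\begin{equation}\label{fields}
\cL(\partial_iY'\otimes x_i),\qquad U_{Y'},\qquad U_{Y'}^T,\qquad Y'\in\Y_j,\ \ 1\leq j\leq2J.
\end{equation}
Indeed, the trace-free part of the first field and $U_{Y'}+U_{Y'}^T$ give the two types of symmetric trace-free harmonics, which exist for $j\geq2$. The field $U_{Y'}-U_{Y'}^T$ is a nonzero multiple of $Y'\Omega$.

The skew parts of (\ref{fields}) have integral zero, so $\gamma_k\to\gamma_0\neq0$ by Step 2. It remains to write the part of ${\cal B}_k(X_1)$ made of the fields (\ref{fields}) as $-\cL A(X_2)$, modulo multiples of the metric.

Let $l=\infty$. That part equals $\cL A'$ for some $A'$. The operation ${\cal B}(\omega)\mapsto{\cal B}(-\omega)^T$ fixes ${\cal B}_k(X_1)$ and $\Omega$, and sends $\cL A'$ to $\cL\iota A'$. So we may replace $A'$ by $(A'+\iota A')/2$, which comes from a symmetric matrix.

Let $l<\infty$. Since $J$ is even, $X_1$ is invariant under all rotations that preserve or reverse the axis of $Y$. Hence only zonal $Y'$ of even degree $j\geq2$ occur in (\ref{fields}). It suffices to obtain these fields at $k=0$, because the linear systems below stay invertible for small $k$.

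For $X=f\otimes g+g\otimes f$ with $\deg g\leq2$, the tensor $A(X)$ is a nonzero multiple of
$$f\otimes g+\frac{\rho_{\deg f}}{\rho_{\deg g}}\,g\otimes f,\qquad\rho_n=\frac{c_n}{c_n^*}=(-1)^{n+1}\prod_{i=2}^n\frac{\nu-i}{\nu+i}.$$
The first field in (\ref{fields}) is symmetric and $1+\rho_{j-1}/\rho_1>0$, so we obtain it from $\partial_iY'\otimes x_i$. Now put
$$\xi=-\frac{\rho_j}{\rho_1}=\prod_{i=2}^j\frac{\nu-i}{\nu+i},\qquad\xi'=-\frac{\rho_{j+1}}{\rho_2}=\prod_{i=3}^{j+1}\frac{\nu-i}{\nu+i}.$$
Since $\nu\geq3$ is an integer, $0\leq\xi'\leq\xi<1$. Use the tensors $V_i\otimes x_i$ and $S^+_{ii'}\otimes x_ix_{i'}$ built from $Y'$. By (\ref{Splus}) they give the fields
$$U_{Y'}-\xi U_{Y'}^T,\qquad(j+3-\xi')U_{Y'}+\big(1-(j+3)\xi'\big)U_{Y'}^T.$$
The determinant of the coefficients is $1-\xi\xi'+(j+3)(\xi-\xi')>0$. So we obtain both $U_{Y'}$ and $U_{Y'}^T$. This proves (\ref{goal}) with $d_0=2J+1$.
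\smallskip

\noindent{\it Step 4: the potential.}\ \ Put $\varepsilon=k^{2d_0+2}$ and $d=6d_0+7$. Define $\Sigma$ by $\widehat\Sigma=\varepsilon X_1+\varepsilon^2X_2$. Then $\Sigma\to0$, and Lemma \ref{Lreal} provides potentials $q_k\in\Q_4$. Since $\|T\|=O(k^{-3})$, the blocks of $\widehat t$ and $\widehat t^{\,0}$ with $\max(n,n')>d$ have total norm $O(k^{d-1})=O(\varepsilon^3)$. Thus
$$\widehat t=\widehat t^{\,0}+\varepsilon X_1+\varepsilon^2X_2+O(\varepsilon^3).$$
We show that $Z_l(q_k)=\emptyset$ for small $k$ by considering three regions.

First let $k/2\leq\kappa\leq3k/2$. By (\ref{goal}), the form (\ref{form}) equals
$$\big(\varphi_k(\varkappa)-\varepsilon^2\sigma_k\big)I-\varepsilon^2\gamma_k\Omega+O\big(\varepsilon|\varkappa-\varkappa_k|+\varepsilon^3\big).$$
Both singular values of the main part equal $\big((\varphi_k-\varepsilon^2\sigma_k)^2+\varepsilon^4\gamma_k^2\big)^{1/2}$. This is at least $c\,(|\varkappa-\varkappa_k|+\varepsilon^2)$, with $c>0$ independent of $k$ and $\omega$. So the form is nondegenerate for small $k$.

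Next let $\kappa\leq\kappa_1$ and $|\kappa/k-1|\geq1/2$. By (\ref{M}) and Lemma \ref{Lreal},
$$\tau M=k^3I-\kappa^3(I-3\omega\omega^T)+O(k^6+k^3\kappa^3+\kappa^4).$$
The main part is symmetric. Its eigenvalues $k^3-\kappa^3$ and $k^3+2\kappa^3$ are comparable in modulus with $k^3+\kappa^3$. So $M$ is invertible for small $k$, provided that $\kappa_1$ is a small enough constant independent of $k$.

The remaining region is $|a|\leq\nu/\kappa_1$ if $l<\infty$, and $|\eta|\geq\kappa_1$ if $l=\infty$. By Lemmas \ref{Lrad} and \ref{Lgreen}, the operators $I+g_{l,a}q_*$, respectively $I+g_{\infty,\eta}q_*$, are uniformly invertible there. They stay invertible when $q_*$ is replaced by $q_k$ with small $k$.

Hence $Z_l(q_k)=\emptyset$. This completes the proof of Theorems \ref{T3} and \ref{T1}. $\square$

\subsection{Comments}
\begin{itemize}
\item By Theorem \ref{T2}, the set of finite order $s$-points is unbounded for the potentials in Theorem \ref{T1}(a),(b). It is compact whenever $Z_\infty=\emptyset$. Only $s$-points of finite order are considered in this paper.
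\item If $N\equiv2\pmod4$, then every $q\in\Q_N$ has exceptional points. Genericity enters Theorem \ref{T1}(b) only to exclude the case when $D(0,\,\cdot\,)$ vanishes without changing sign. We do not know whether it can be dropped.
\item The potentials in Theorem \ref{T1}(c) depend on $m$. We do not know whether one potential with bound states can avoid all orders $m\geq2$ at once. Nor do we know whether a potential with odd $N$ can avoid some order.
\end{itemize}

\bigskip
\noindent{\bf MSC:} 35P25, 35J10, 35L05, 93B05

\bigskip
\noindent{\bf Key words:} $3{\rm d}$ acoustical equation, controllability, $s$-points, bound states, Faddeev exceptional points.

\end{document}
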